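# Convexifying a Planar Polygon in 3D with Two Tents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl et al. proved that a planar simple polygon with rigid links can be convexified in 3D, without self-intersection, in a polynomial number of moves. We give a short proof. A hull vertex is pulled away along a ray in the plane of the polygon. The links picked up on one side of that vertex are kept above the plane, and those on the other side below it, so the two groups cannot collide. The algorithm uses fewer than $7n$ moves and $O(n)$ time, and assumes no general position.

## 1. Introduction

Let $P=(v_0,v_1,\dots,v_n)$, with $v_n=v_0$, be a closed chain whose links $e_k=v_kv_{k+1}$ have fixed lengths $\ell_k$. It is *simple* if its links meet only where consecutive ones share a joint. To *convexify* $P$ is to move it continuously, through simple configurations in 3D, to a planar convex polygon. Straight joints are allowed in the result. Following [BDD+99], we measure a motion in *moves*. A move consists of a constant number of simultaneous joint rotations. Each rotation is monotone, about an axis that passes through the joint and is fixed in a frame attached to some of the links. Running times refer to a real RAM with square roots.

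A polygon that starts in a plane can be convexified by flipping its pockets, a procedure going back to Erdős and de Sz.-Nagy, but no function of $n$ bounds the number of flips (see [DGOT08]). The main theorem of Biedl et al. [BDD+99] is that $O(n^2)$ moves and polynomial time suffice. Their full version [BDD+01] reduces the number of moves to $O(n)$. Their "St. Louis Arch" algorithm gathers the links into a convex arch. It needs a clearance $\varepsilon$ derived from the geometry of $P$, a perturbation analysis, and a subroutine for convexifying "barbed" polygons.

Aronov, Goodman and Pollack [AGP99] found a simpler linear algorithm. It keeps the arch a quadrilateral, but still needs a delicate argument against collisions while links are lifted. (This account is second-hand; see the survey [DO05].) Convexification is also possible within the plane [CDR03, Str05], but those motions may bend all joints at once and do not bound the number of moves.

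The proof below borrows two things. From Biedl et al. it takes the devices of lifting joints by rotation about a chord, storing the lifted links in a vertical plane, and freezing straightened joints. From Lenhart and Whitesides [LW95], who allow links to cross, it takes *line tracking*, in which two elbows are opened by moving their common vertex along a line. What appears to be new is to put these elbows on opposite sides of the plane, and to give each one another link just before it would fall flat. No clearance between links is ever estimated, and convexity plays no role until the last step. No result from the papers above is used.

## 2. Convexifying Planar Simple Polygons

Let $P$ be a simple polygon in the horizontal plane $\Pi$. Freeze every straight joint, merging its two links. Then no three consecutive vertices are collinear, and we may assume $n\ge4$. Write $P[i,j]$ for the subchain $(v_i,\dots,v_j)$, and put $L_k=\ell_0+\dots+\ell_{k-1}$.

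A *bar* is a straight subchain whose interior joints are frozen. A *tent* $(a,u,v)$ consists of two bars $au$ and $uv$, with *feet* $a,v\in\Pi$, such that $auv$ is a nondegenerate triangle in a vertical plane. Its *base* is the segment $av$, and its *length* is $\lambda=|au|+|uv|$. Apart from its feet, a tent lies strictly on one side of $\Pi$, and we call it *upper* or *lower* accordingly. If the base grows, the tent can follow, staying vertical and on the same side, until it falls flat at $|av|=\lambda$.

### 2.1 Feeding a tent

Suppose the chain continues from the foot $v$ with a link $vw$ in $\Pi$. Call the tent *ready* for $vw$ if

- **R1:** $a$ is not on the line $vw$;
- **R2:** $\lambda<|aw|+|vw|$;
- **R3:** $|av|\ge|uv|$.

**Lemma 2.1.** *If the tent $(a,u,v)$ is ready for $vw$, then, with $a$ and $w$ held fixed, the chain $(a,u,v,w)$ can be moved to a tent $(a,v,w)$ in which $u$ is straight. After the first instant the chain is simple and, apart from $a$ and $w$, lies strictly on the same side of $\Pi$ as the original tent.*

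*Proof.* Say the tent is upper. The triangles $S=auv$ and $T=avw$ share the side $av$ and lie in perpendicular planes. We keep them perpendicular throughout. Let $m$ be the orthogonal projection of $u$ on the line $av$, so that $u-m$ is normal to $T$. By R3 the angle of $S$ at $a$ is acute, so $m$ lies on the open ray from $a$ through $v$. Hence, as long as R3 holds, $m$ is above $\Pi$ whenever $v$ is.

*Lift.* Rotate $S\cup T$ rigidly about the line $aw$ through a right angle, in the direction that raises $v$. Such a direction exists by R1. Then $v$, and so $m$, is above $\Pi$ after the first instant. The vector $u-m$ turns from vertically upward to horizontal, so $u$ is never lower than $m$.

*Stretch.* Now $T$ is vertical. Keep it in its plane, and increase $r=|av|$ to $\lambda$. The triangle $S$ flattens exactly at $r=\lambda$. The triangle $T$ never degenerates, because
$$\bigl|\,|aw|-|vw|\,\bigr|<r\le\lambda<|aw|+|vw|.$$
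Here the first inequality holds at the start by R1 and persists as $r$ grows, and the last is R2. So $v$ stays above $\Pi$. Since R3 also persists, $m$ stays above $\Pi$, and so does $u$, which is level with $m$.

Until $S$ flattens, its two bars meet the plane of $T$ only at $a$ and $v$, so the chain is simple. At the end they form the side $av$ of $T$. ∎

### 2.2 The ray

Relabel so that $v_0$ is a corner of the convex hull of $P$. The horizontal directions $d$ with $d\cdot(v_0-v_k)\ge0$ for all $k$ fill a sector of positive angle. For any such $d$, the point $a(t)=v_0+td$ is outside the hull when $t>0$. Moreover, its distance from each original vertex increases strictly, and without bound, for $t\ge0$.

On the line of each link $e_k$, *mark* the two points at distance $L_k$ from $v_k$ and the two at distance $L_n-L_{k+1}$ from $v_{k+1}$. There are at most $4n$ marks. Fix $d$ in the sector so that no $a(t)$ with $t>0$ is marked.

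### 2.3 The algorithm

We maintain the following conditions, for some $t\ge0$ and $2\le i\le j\le n-2$.

- **H1:** The joint $v_0$ is at $a=a(t)$.
- **H2:** The *ground chain* $P[i,j]$ is in its original position.
- **H3:** $P[0,i]$ is an upper tent $(a,v_{i-1},v_i)$, and $P[j,n]$ is a lower tent $(a,v_{j+1},v_j)$.

Every such configuration is simple. Indeed, apart from the feet, its three parts lie above $\Pi$, in $\Pi$, and below $\Pi$, and $a$ is not on the ground chain.

To *pull* is to increase $t$ while both tents follow. Both bases grow, so H1–H3 hold until a tent falls flat. When $i<j$, the *next link* of the upper tent is $v_iv_{i+1}$, and that of the lower tent is $v_jv_{j-1}$.

**Lemma 2.2.** *Suppose H1–H3 hold at time $t$, with $i<j$. Let $t^*>t$ be the time at which pulling would flatten a given one of the two tents. Then this tent would be ready for its next link at some time $\tau\in[t,t^*)$, and such a $\tau$ can be computed in constant time.*

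*Proof.* Let the tent be $(a,u,v)$, with length $\lambda$ and next link $vw$. The points of the line $vw$ at distance $\lambda$ from $v$ are marked. The point $a(t^*)$ is at distance $\lambda$ from $v$ and is unmarked, so R1 holds at $t^*$. Then R2 holds at $t^*$ by the strict triangle inequality, and R3 holds strictly because $\lambda>|uv|$. By continuity, all three hold shortly before $t^*$.

To compute $\tau$, note that R2 and R3 each hold from some time onward, and these times, like $t^*$, come from quadratic equations. Let $s<t^*$ be the largest of these two times and $t$. Since R1 fails for at most one time, one of the two trisection points of $[s,t^*]$ will do. ∎

The algorithm has three steps.

**S0 (Start).** Rotate $v_1$ upward about the line $v_0v_2$ through a right angle. Then rotate $v_{n-1}$ downward about the line $v_0v_{n-2}$ through a right angle. Each pair of links moves rigidly into its own open halfspace, with its ends fixed, so simplicity is maintained. Now H1–H3 hold with $t=0$, $i=2$ and $j=n-2$.

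**S1 (Repeat while $i<j$).** Compute the time $\tau$ of Lemma 2.2 for each tent, and pull until the earlier of the two. Neither tent has fallen flat, and one is ready. Feed that tent its next link by Lemma 2.1, and freeze the straightened joint. The moving links stay in their own open halfspace, apart from their two fixed ends, so they avoid the rest of the polygon. Now H1–H3 hold with $i$ increased or $j$ decreased by one.

**S2 (Finish).** When $i=j$, the tents share the base $av_i$ and lie on opposite sides of it in one vertical plane. Move $a$ directly away from $v_i$, with the tents following. Stop as soon as the base is at least as long as each of the four bars, or a tent falls flat. The tents cannot both be flat when we stop, since a common length of the two tents would exceed every bar and we would have stopped earlier. If one tent is flat, the polygon is a nondegenerate triangle. If neither is, all four base angles are acute, so the polygon is a convex quadrilateral.

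### 2.4 Counting moves

Each lift, and each rotation in S0, is a single move. The remaining motions are the stretches, the pulls, and S2. Each bends at most five joints. Each is governed by two triangles that have two sides of constant length and one growing side: $S$ and $T$ for a stretch, and the two tents otherwise.

The joints rotate about the normals of these triangles, by the changes in the triangles' angles. In a pull, the feet also rotate about the vertical, by the changes in the directions of the two bases. Each axis passes through a vertex of one of the triangles, and is fixed in a frame attached to that triangle's bars or to the stationary links.

It remains to check monotonicity. The direction of a base turns monotonically, because $a$ travels along a line. In a triangle with constant sides $b,c$ and growing side $r$, the angle opposite $r$ increases. The angle between $b$ and $r$ has cosine
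$$\frac1{2b}\Bigl(r+\frac{b^2-c^2}{r}\Bigr),$$
which is monotone if $b\le c$ and has one turning point, at $r=\sqrt{b^2-c^2}$, if $b>c$. So each triangle contributes at most one turning point, and each of these motions splits into at most three moves. Step S1 runs $n-4$ times, so the total number of moves is at most
$$2+(3+1+3)(n-4)+3<7n.$$

Linear scans find the straight joints, the corner $v_0$, its sector, the sums $L_k$, and the marks. One more scan finds $d$: bisect the angle between one side of the sector and the nearest marked direction strictly inside it, or bisect the sector if there is no such direction. After that, each move is computed in constant time from the ends of a constant number of bars and links. This proves the theorem of Biedl et al., with linear bounds.

**Theorem 2.3.** *Every planar simple polygon with $n$ vertices can be convexified in 3D in fewer than $7n$ moves, and the moves can be computed in $O(n)$ time.*

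## 3. Open Problems

The proof relies on a plane that contains the ground chain and separates the two tents. This suggests two questions.

1. Closed chains with a simple orthogonal projection can be convexified [CKM+01]. Can a variant of the present method do this in $O(n)$ moves?
2. Can the method be adapted to simple closed chains on the surface of a convex polytope?
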